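\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{N}

\newcommand{\Adele}{\mathbf{A}}
\newcommand{\A}{\mathscr{A}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\br}{\mathscr{B}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Fbar}{\overline{F}}
\newcommand{\Xbar}{\overline{X}}
\newcommand{\Tbar}{\overline{T}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}

\newtheorem{lemma}{Lemma}[section]
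\newtheorem{theorem}[lemma]{Theorem}

\title[Zero-loci of Brauer group elements on anisotropic tori]
{A short proof of Loughran's theorem on zero-loci of Brauer group elements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14G05 (primary), 11D45, 11N37, 14F22, 14M25 (secondary)}

\begin{document}

\begin{abstract}
We give a short proof of Loughran's asymptotic formula for the number of
rational points of bounded height on an anisotropic torus at which a finite
group of algebraic Brauer group elements vanishes. Weyl's criterion replaces
Poisson summation, and a covering argument shows that the leading constant is
positive. The proof applies to every anticanonical height.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How often does a conic, or a product of Brauer--Severi varieties, have a
rational point as it moves in a family? If the base is a smooth variety $U$
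over a number field $F$, then the family determines a finite subgroup
$\br\subset\Br U$, and the soluble fibres are those above the \emph{zero-locus}
$$U(F)_\br=\{x\in U(F): b(x)=0\text{ for all }b\in\br\}.$$
Given a height $H$, the question is therefore about the growth of
$$N(U,H,\br,B)=\#\{x\in U(F)_\br: H(x)\le B\}.$$
Serre \cite{Ser90} proved upper bounds for open subsets of projective space,
and asked whether they give the true order of magnitude. Loughran
\cite{Lou18} obtained an asymptotic formula for anisotropic tori. Later work
treats semi-simple groups \cite{LTBT20}, diagonal conics \cite{LRS}, symbols
in many variables \cite{Sof26} and certain families over split toric varieties
\cite{MSSW26}.

\subsection{Statement of results}
We give a new proof of the main theorem of \cite{Lou18}. A toric variety for a
torus $T$ means a smooth projective variety on which $T$ acts faithfully, with
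a dense open orbit that has a rational point. The torus is \emph{anisotropic}
if it has no non-trivial character defined over $F$. We write
$\Br_1U=\ker(\Br U\to\Br U_{\Fbar})$, and $\partial_D$ for the residue map at a
codimension one point $D\in X^{(1)}$.

\begin{theorem}\label{thm:main}
Let $T$ be an anisotropic torus of positive dimension over a number field $F$,
and let $X$ be a toric variety for $T$ with open orbit $U$. Let
$\br\subset\Br_1U$ be a finite subgroup with $U(F)_\br\ne\emptyset$, and let
$H$ be the height given by any adelic metric on $\omega_X^{-1}$. Then there is
a constant $c_{X,\br,H}>0$ such that
$$N(U,H,\br,B)\sim c_{X,\br,H}\,B(\log B)^{\rho(X)-\Delta_X(\br)-1},
\quad\text{as }B\to\infty,$$
where
$$\rho(X)=\rank\Pic X,\qquad
\Delta_X(\br)=\sum_{D\in X^{(1)}}\left(1-\frac1{|\partial_D(\br)|}\right).$$
\end{theorem}

For the Batyrev--Tschinkel height this is \cite[Thm.~1.1]{Lou18}. Allowing
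other metrics costs nothing in our approach. The hypothesis that $T$ is
anisotropic cannot be removed \cite[\S1.2]{LRS}. The interpretation of the
constant through Tamagawa measures is a separate result \cite[\S5.7]{Lou18},
which we do not revisit.

\subsection{The method and earlier work}
The only previous proof known to us is Loughran's. Following Batyrev and
Tschinkel \cite{BT95}, it expands a height zeta function as a sum over
automorphic characters. This sum must be controlled up to the line
$\operatorname{Re}s=1$, which takes decay estimates for archimedean Fourier
transforms and bounds for Hecke $L$-functions that are uniform in the
character. Delange's Tauberian theorem is then adapted to functions that are
merely smooth on that line. Finally, to exclude cancellation in the main term,
the characters which contribute to it are related to subordinate Brauer group
elements through Tate and Nakayama duality.

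None of these steps occurs below. We sort rational points by their valuations
outside a finite set of places $S$. The valuations permitted by $\br$ form a
discrete group $A$, which maps to a compact quotient $Q$ of
$T(\Adele_F)/T(F)$. The number of rational points with given valuations
$a\in A$, counted with a continuous weight at $S$, is a continuous function of
the image of $a$ in $Q$. By Weyl's criterion it is enough to average \emph{one
fixed character} of $Q$ over $A$, and this is the mean value of a
multiplicative function. The leading constant is positive because finitely
many translates of any neighbourhood of the identity cover the image of $A$,
and each translation changes heights by a bounded factor.

Several ingredients are borrowed. That zero-loci are subgroups is due to
Sansuc \cite[Lem.~6.9]{San81}, and is also Loughran's starting point; the
description of residues in \S\ref{sec:Brauer} is essentially
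\cite[Lem.~9.1]{San81}. We include the short proofs. The expression of local
heights through the fan, and the passage from characters of $T$ to Hecke
characters along its rays, come from \cite{BT95}, which builds on Draxl
\cite{Dra71}. The sets of primes of density $1/|\partial_D(\br)|$, and the use
of anisotropy to exclude the characters $\|\cdot\|^{i\theta}$, appear in
\cite{Lou18}. Combining Weyl's criterion with Hecke characters goes back to
Hecke \cite{Hec20}; Petersen and Sinclair \cite{PS11,PS14} did so for elements
of norm one. Averaging a periodised test function is a standard way to count
lattice points \cite{DRS93}. Takloo-Bighash, Tanimoto and Tschinkel
\cite{TBTT26} use such averages in a recent preprint on Manin's conjecture for
a class of groups which includes tori. Their equidistribution theorem allows
local conditions at finitely many places, whereas $\br$ imposes conditions at
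infinitely many once $\Delta_X(\br)>0$.

\subsection*{Outline of the paper}
In \S\ref{sec:analytic} we state the two classical analytic theorems that we
use. In \S\ref{sec:tori} we describe the local heights and local zero-loci.
Theorem \ref{thm:main} is proved in \S\ref{sec:counting}.

\subsection*{Notation}
For a place $v$ of $F$, the absolute value $|\cdot|_v$ on $F_v$ is normalised
as in the product formula, and is extended to finite extensions of $F_v$. If
$v$ is finite, then $\pi_v$ is a uniformiser and $q_v=|\pi_v|_v^{-1}$ is the
order of the residue field. The letter $p$ denotes a rational prime, and
$\tau_k$ is the $k$-fold divisor function. Characters of topological groups
are continuous and unitary. Implied constants may depend on the data of
Theorem \ref{thm:main} and on the choices made in \S\ref{sec:tori}.

\section{Hecke characters and multiplicative functions}\label{sec:analytic}

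\subsection{The prime ideal theorem}
We need this only for a fixed character; see
\cite[Thm.~5.13 and \S5.10]{IK04}.

\begin{theorem}\label{thm:PNT}
Let $L$ be a number field and let $\xi$ be a character of $\Adele_L^*/L^*$
which is trivial on the diagonal subgroup
$\RR_{>0}\subset(L\otimes_\QQ\RR)^*$. Put $\delta(\xi)=1$ if $\xi$ is trivial
and $\delta(\xi)=0$ otherwise. Then for every $C>0$ we have
$$\sum_{\Nm\pp\le x}\xi(\pp)\log\Nm\pp
=\delta(\xi)x+O_{\xi,C}\left(\frac x{(\log x)^C}\right),\quad x\ge2.$$
Here $\pp$ runs over the primes at which $\xi$ is unramified, and $\xi(\pp)$
is the value of $\xi$ on a uniformiser at $\pp$.
\end{theorem}

The $\pp$ whose norm is not a prime number contribute $O_L(x^{1/2}\log x)$, so
they may be left out of the sum.

\subsection{The Landau--Selberg--Delange theorem}
The following is a special case of \cite[Thm.~1]{GK19}.

\begin{theorem}\label{thm:LSD}
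Let $f$ be a complex-valued multiplicative function with $|f|\le\tau_k$ for
some $k$. Let $\alpha\ge0$, and suppose that for every $C>0$ we have
$$\sum_{p\le x}f(p)\log p=\alpha x+O_{f,C}\left(\frac x{(\log x)^C}\right),
\quad x\ge2.$$
Then, with the convention $1/\Gamma(0)=0$, as $x\to\infty$ we have
$$\sum_{n\le x}f(n)
=\left(\frac{c_f}{\Gamma(\alpha)}+o(1)\right)x(\log x)^{\alpha-1},
\qquad c_f=\prod_p\left(1-\frac1p\right)^{\alpha}
\sum_{i\ge0}\frac{f(p^i)}{p^i}.$$
\end{theorem}

If $f\ge0$, then $c_f>0$. Indeed, the factor at $p$ is positive with logarithm
$(f(p)-\alpha)/p+O_f(p^{-2})$, and the sum of these converges by partial
summation.

\section{Toric varieties, Brauer groups and heights}\label{sec:tori}

From now on we are in the situation of Theorem \ref{thm:main}. We take a point
of $U(F)_\br$ as the origin, so that $U=T$ and $b(1)=0$ for all $b\in\br$.

\subsection{The fan}
We use the standard dictionary for toric varieties \cite[\S1]{BT95}. Let $M$
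be the character lattice of $\Tbar=T_{\Fbar}$ and let $\Lambda=\Hom(M,\ZZ)$ be
its cocharacter lattice. As $T$ is anisotropic, neither contains a non-zero
Galois-invariant element. The variety $\Xbar$ is defined by a complete regular
Galois-stable fan in $\Lambda_\RR$. Let $\E\subset\Lambda$ be the non-empty
set of primitive generators of its rays. It indexes the boundary components of
$\Xbar$, and $m\in M$ has order $\langle m,e\rangle$ along the component
indexed by $e$. Let $D_e$ be the image of this component in $X$.

Choose a set $\A\subset\E$ of representatives for the Galois orbits. It
indexes the boundary components of $X$. Taking ranks of Galois invariants in
the exact sequence $0\to M\to\ZZ^{\E}\to\Pic\Xbar\to0$ gives
\begin{equation}\label{eq:rho}
\rho(X)=|\A|.
\end{equation}

Each $n\in\Lambda_\RR$ is uniquely a sum $\sum_{e\in\E}k_e(n)e$ in which
$k_e(n)\ge0$ and the $e$ with $k_e(n)>0$ are the generators of a cone of the
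fan. Put $\varphi(n)=\sum_ek_e(n)$. This function is continuous, linear on
each cone and positive away from $0$. Hence, for a fixed norm on
$\Lambda_\RR$,
\begin{equation}\label{eq:phi}
\varphi(n)\asymp\|n\|,\qquad\varphi(n+n')\le\varphi(n)+O(\|n'\|).
\end{equation}
For $n\in\Lambda$ the $k_e(n)$ are integers, by regularity, so that
$\varphi(n)=1$ if and only if $n\in\E$.

\subsection{Brauer group elements}\label{sec:Brauer}
We have $\Pic\Tbar=0$ and $\Fbar[T]^*=\Fbar^*\times M$, so the
Hochschild--Serre spectral sequence gives
$$\Br_1T=\HH^2(F,\Fbar[T]^*)=\Br F\oplus\HH^2(F,M).$$
The first projection is evaluation at $1$, hence $\br\subset\HH^2(F,M)$. Fix a
finite Galois extension $E/F$, with group $G$, which splits $T$ and is so
large that each $b\in\br$ is inflated from a class $c_b\in\HH^2(G,M)$.

For each place $v$ of $F$ fix a place $w$ of $E$ above it, with decomposition
group $G_v$. A point $t\in T(F_v)$ is a $G_v$-equivariant homomorphism
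$M\to E_w^*$, and
\begin{equation}\label{eq:evaluation}
b(t)=t_*(c_b|_{G_v})\in\HH^2(G_v,E_w^*)\subset\Br F_v.
\end{equation}
Thus $b(tt')=b(t)+b(t')$, and the local zero-locus $T(F_v)_\br$ is a subgroup
of $T(F_v)$. It contains all $|\br|$-th powers, so it is open, and hence also
closed.

For $e\in\E$, let $G_e\subset G$ be its stabiliser. Applying $e:M\to\ZZ$ to
$c_b|_{G_e}$ gives a class
$$\langle c_b,e\rangle\in\HH^2(G_e,\ZZ)=\Hom(G_e,\QQ/\ZZ).$$
Let $G_e'\subset G_e$ be the intersection of the kernels of these
homomorphisms for $b\in\br$. Let $L_e\subset E$ be the fixed field of $G'_e$,
and put $r_e=[G_e:G_e']$. Inner automorphisms act trivially on $\HH^2(G,M)$,
so $L_{\sigma e}=\sigma L_e$ for $\sigma\in G$.

\begin{lemma}\label{lem:kappa}
The positive number $\kappa=\sum_{e\in\A}1/r_e$ equals
$\rho(X)-\Delta_X(\br)$.
\end{lemma}
\begin{proof}
The extension $E(X)/F(X)$ is unramified at $D_e$. The valuation of $E(X)$
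attached to $e$ has decomposition group $G_e$, and restricts on $M$ to
$\langle\cdot,e\rangle$. The residue of a class split by an unramified
extension is found by restricting its cocycle to the decomposition group and
applying the valuation \cite[Ch.~XII, \S3]{Ser79}. So, up to a sign which
depends on conventions, $\partial_{D_e}(b)$ is the image of
$\langle c_b,e\rangle$ under the injective inflation map
$\Hom(G_e,\QQ/\ZZ)\to\HH^1(F(D_e),\QQ/\ZZ)$. The group $\partial_{D_e}(\br)$
is therefore dual to $G_e/G_e'$, and has order $r_e$. The residues of $\br$ at
codimension one points of $T$ vanish, so the lemma follows from
\eqref{eq:rho}.
\end{proof}

\subsection{Heights}
Define a homomorphism $\ell_v:T(F_v)\to\Lambda_\RR$ by
$\langle m,\ell_v(t)\rangle=-\log|m(t)|_v$. It is a proper map, since $T(F_v)$
is closed in $\Hom(M,E_w^*)$. The Batyrev--Tschinkel metric on $\omega_X^{-1}$
has local heights $\exp\varphi(\ell_v(t))$ \cite[\S2.1]{BT95}. The ratio of
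two adelic metrics is a positive continuous function on each compact space
$X(F_v)$, and equals $1$ for almost all $v$. Hence $H=\prod_vH_v$ on $T(F)$,
for continuous functions $H_v:T(F_v)\to\RR_{>0}$ such that
\begin{equation}\label{eq:height}
\log H_v=\varphi\circ\ell_v\quad(v\notin S),\qquad
\log H_v=\varphi\circ\ell_v+O(1)\quad(v\in S),
\end{equation}
where $S$ is a finite set of places. We enlarge $S$ so that it contains the
archimedean places and those which ramify in $E$.

Put $T_S=\prod_{v\in S}T(F_v)$, $H_S=\prod_{v\in S}H_v$ and
$H^S=\prod_{v\notin S}H_v$. By \eqref{eq:phi} and \eqref{eq:height}, the sets
$\{H_S\le y\}\subset T_S$ are compact and $H_S\gg1$. Multiplying $H$ by a
constant does not affect the theorem, so we assume that $H_S\ge1$.

\subsection{The places outside \texorpdfstring{$S$}{S}}
Let $v\notin S$. Composing $t:M\to E_w^*$ with the valuation of $E_w$ defines
a homomorphism $\ord_v:T(F_v)\to\Lambda^{G_v}$. Its kernel $K_v$ is the
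maximal compact subgroup of $T(F_v)$. Since $E_w/F_v$ is unramified,
$n\mapsto n(\pi_v)$ is a section of $\ord_v$, and
\begin{equation}\label{eq:good_height}
H_v(t)=q_v^{\varphi(\ord_vt)}.
\end{equation}

\begin{lemma}\label{lem:local}
For $v\notin S$ we have $K_v\subset T(F_v)_\br$. The map $e\mapsto e(\pi_v)$
is a bijection from $\{e\in\E:L_e\subset F_v\}$ to the set of elements of
height $q_v$ in $T(F_v)_\br/K_v$. Here $L_e$ and $F_v$ are viewed inside
$E_w$.
\end{lemma}
\begin{proof}
As $E_w/F_v$ is unramified, the valuation induces an isomorphism
$\HH^2(G_v,E_w^*)\cong\HH^2(G_v,\ZZ)$ \cite[Ch.~XIII, \S3]{Ser79}. So by
\eqref{eq:evaluation},
$$b(t)=0\iff\langle c_b,\ord_vt\rangle=0\text{ in }\HH^2(G_v,\ZZ).$$
This gives the first claim. By \eqref{eq:good_height}, the elements of height
$q_v$ in $T(F_v)/K_v$ are the distinct classes $e(\pi_v)$, for $e\in\E$ with
$G_v\subset G_e$. By the displayed equivalence, such a class lies in the
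zero-locus exactly when $G_v\subset G_e'$, that is, when $L_e\subset F_v$.
\end{proof}

\section{Counting points in the zero-locus}\label{sec:counting}

\subsection{The set-up}
Define
$$K=\prod_{v\notin S}K_v,\qquad A=\bigoplus_{v\notin S}T(F_v)_\br/K_v,\qquad
Q=T(\Adele_F)/T(F)K.$$
The subgroup $T(F)\subset T(\Adele_F)$ is discrete, and it is cocompact
because $T$ is anisotropic \cite[Thm.~5.5]{PR94}. So $Q$ is a compact abelian
group. Inserting $1$ at the places of $S$ gives a homomorphism $A\to Q$,
through which we evaluate functions on $Q$ at elements of $A$. By
\eqref{eq:good_height}, $H^S$ is a function on $A$ with positive integer
values, and it equals $1$ only at the identity. Put
$$A(x)=\{a\in A:H^S(a)\le x\},\qquad V(x)=|A(x)|.$$

\subsection{Mean values}

\begin{lemma}\label{lem:mean}
We have $V(x)\sim c_0x(\log x)^{\kappa-1}$ for some $c_0>0$. For every
continuous function $\Phi:Q\to\CC$, the following limit exists:
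$$\mu(\Phi)=\lim_{x\to\infty}\frac1{V(x)}\sum_{a\in A(x)}\Phi(a).$$
\end{lemma}
\begin{proof}
Fix a character $\chi$ of $Q$. We shall apply Theorem \ref{thm:LSD} to
$$f_\chi(n)=\sum_{a\in A,\ H^S(a)=n}\chi(a).$$
An element $a\in A$ is determined by the integral ideals
$\prod_{v\notin S}\pp_v^{k_e(\ord_va)}$ of $F$, for $e\in\E$, and the product
of their norms is $H^S(a)$. There are at most $\tau_{[F:\QQ]}(n)$ ideals of
norm $n$, so $|f_\chi|\le\tau_k$ with $k=[F:\QQ]\cdot|\E|$. Grouping the
summands of $A$ by residue characteristic shows that $f_\chi$ is
multiplicative. If $p$ lies below no place of $S$, then Lemma \ref{lem:local}
gives
\begin{equation}\label{eq:f(p)}
f_\chi(p)=\sum_{v:\,q_v=p}\ \sum_{e\in\E:\,L_e\subset F_v}\chi(e(\pi_v)).
\end{equation}

We rewrite this using Hecke characters. For $e\in\A$, the cocharacter $e$ is
defined over $L_e$. Composing it with the norm gives a homomorphism of
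$F$-tori
$$\nu_e:\mathrm{R}_{L_e/F}\Gm\to T,\qquad
y\mapsto\prod_{\sigma\in G/G_e'}(\sigma e)(\sigma y).$$
Then $\chi_e=\chi\circ\nu_e$ is a character of $\Adele_{L_e}^*/L_e^*$. It is
unramified above each $v\notin S$, as $\nu_e$ maps the compact groups of local
units into $K_v$. The restriction of $\nu_e$ to $\Gm$ is a cocharacter of $T$
defined over $F$, so it is trivial by anisotropy. Hence $\chi_e$ is trivial on
$\Adele_F^*\supset\RR_{>0}$, and Theorem \ref{thm:PNT} applies to it.

The primes $\pp$ of $L_e$ of norm $p$ correspond bijectively to the pairs
$(v,\sigma)$ with $q_v=p$, $\sigma\in G/G_e'$ and $\sigma L_e\subset F_v$. The
idele which is $\pi_v$ at $\pp$ and $1$ elsewhere is sent by $\nu_e$ to
$(\sigma e)(\pi_v)\in T(F_v)$. Now $\sigma L_e=L_{\sigma e}$, and each element
of the orbit of $e$ equals $\sigma e$ for exactly $r_e$ cosets $\sigma$. So
\eqref{eq:f(p)} becomes
$$f_\chi(p)=\sum_{e\in\A}\frac1{r_e}
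\sum_{\substack{\pp\text{ prime of }L_e\\ \Nm\pp=p}}\chi_e(\pp).$$
By Theorem \ref{thm:PNT}, the hypothesis of Theorem \ref{thm:LSD} holds with
$\alpha=\sum_{e\in\A}\delta(\chi_e)/r_e\in[0,\kappa]$.

For $\chi=1$ we have $\alpha=\kappa$ and $f_\chi\ge0$, which gives the
asymptotic formula for $V(x)$. For general $\chi$ it follows that $\mu(\chi)$
exists, because $\alpha\le\kappa$. Every continuous function on $Q$ is a
uniform limit of linear combinations of characters, and an average is bounded
by the supremum norm. Hence $\mu(\Phi)$ exists for all continuous $\Phi$.
\end{proof}

We record two consequences:
\begin{equation}\label{eq:V}
\lim_{x\to\infty}\frac{V(x/y)}{V(x)}=\frac1y\quad(y>0),\qquad\qquad
\frac{V(x/y)}{V(x)}\ll\frac{\log2y}y\quad(x,y\ge1).
\end{equation}
The second is trivial if $y>x$. Otherwise it follows from
$V(x)\asymp x(\log2x)^{\kappa-1}$ for $x\ge1$, since $\kappa>0$ and
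$1\le\log(2x)/\log(2x/y)\ll\log2y$.

\subsection{The asymptotic formula}
Write $N(B)=N(U,H,\br,B)$. We show that $N(B)/V(B)$ converges. Fix
$\lambda\in(1,2]$. For integers $j\ge0$ define $\psi_j:T_S\to[0,1]$ by
$$\psi_j(g)=\max\left\{0,\ 1-\left|\frac{\log H_S(g)}{\log\lambda}-j\right|
\right\}\quad\text{if }g\in\prod_{v\in S}T(F_v)_\br,$$
and $\psi_j(g)=0$ otherwise. These functions are continuous with compact
support, and their sum is the indicator function of the open and closed
subgroup $\prod_{v\in S}T(F_v)_\br$. Moreover
\begin{equation}\label{eq:support}
\psi_j(g)\ne0\ \Longrightarrow\ \lambda^{j-1}<H_S(g)<\lambda^{j+1}.
\end{equation}
Since $H=H_SH^S$, on setting
$$N_j(x)=\sum_{t\in T(F)_\br,\ H^S(t)\le x}\psi_j(t),\qquad
P(B)=\sum_{j\ge0}N_j(B/\lambda^j),$$
we obtain
\begin{equation}\label{eq:sandwich}
P(B/\lambda)\le N(B)\le P(\lambda B).
\end{equation}

The function $\psi_j\otimes\mathbf 1_K$ on $T(\Adele_F)$ is continuous,
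$K$-invariant and compactly supported. As $T(F)$ is discrete, the sum
$$\Phi_j(g)=\sum_{t\in T(F)}(\psi_j\otimes\mathbf 1_K)(tg^{-1})$$
is locally finite, and so defines a continuous function on $Q$.

\begin{lemma}\label{lem:unfold}
We have $N_j(x)=\sum_{a\in A(x)}\Phi_j(a)$. There is a constant $d$ such that
$\Phi_j(a)\ll(1+j)^d$, uniformly for $j\ge0$ and $a\in A$.
\end{lemma}
\begin{proof}
By definition, $\Phi_j(a)$ is the sum of $\psi_j(t)$ over those $t\in T(F)$
whose image in $\bigoplus_{v\notin S}T(F_v)/K_v$ is $a$. The map
$\Br F\to\bigoplus_v\Br F_v$ is injective, so a rational point lies in
$T(F)_\br$ if and only if it lies in every $T(F_v)_\br$. This gives the
identity.

Suppose that $t$ and $t'$ both contribute to $\Phi_j(a)$, and put $u=t/t'$.
Then $\ell_v(u)=0$ for $v\notin S$, while $\|\ell_v(u)\|\ll1+j$ for $v\in S$
by \eqref{eq:phi}, \eqref{eq:height} and \eqref{eq:support}. Let $m$ belong to
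a fixed basis of $M$. Since $\sigma(m(u))=(\sigma m)(u)$ for $\sigma\in G$,
the element $m(u)\in E^*$ is a unit at every place not above $S$, and the
logarithms of all its absolute values are $O(1+j)$. By Dirichlet's $S$-unit
theorem, the number of such elements is bounded by a polynomial in $j$. The
values $m(u)$ determine $u$, so the bound follows on fixing $t'$.
\end{proof}

By Lemma \ref{lem:mean}, Lemma \ref{lem:unfold} and \eqref{eq:V}, the ratio
$N_j(B/\lambda^j)/V(B)$ tends to $\lambda^{-j}\mu(\Phi_j)$ as $B\to\infty$,
and is $O((1+j)^{d+1}\lambda^{-j})$ uniformly for $B\ge1$. Dominated
convergence gives
$$\lim_{B\to\infty}\frac{P(B)}{V(B)}=c_\lambda,\qquad\text{where }
c_\lambda=\sum_{j\ge0}\lambda^{-j}\mu(\Phi_j)<\infty.$$
Now \eqref{eq:sandwich} and \eqref{eq:V} yield
\begin{equation}\label{eq:limits}
\lambda^{-1}c_\lambda\le\liminf_{B\to\infty}\frac{N(B)}{V(B)}
\le\limsup_{B\to\infty}\frac{N(B)}{V(B)}\le\lambda c_\lambda.
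\end{equation}
So the upper limit is finite, and is at most $\lambda^2$ times the lower
limit. Letting $\lambda\to1$, we find that $N(B)/V(B)$ converges to some
$c\ge0$.

\subsection{Positivity of the leading constant}
It remains to see that $c>0$. Here we use that $A$ is a group.

\begin{lemma}\label{lem:positive}
If $\Phi:Q\to\RR_{\ge0}$ is continuous and $\Phi(1)>0$, then $\mu(\Phi)>0$.
\end{lemma}
\begin{proof}
The closure $Q'$ of the image of $A$ is a compact subgroup of $Q$. If
$g\in Q'$, then $g^{-1}$ can be approximated by elements of $A$, so
$\Phi(ga)>0$ for some $a\in A$. By compactness there are $a_1,\dots,a_s\in A$
and $\eta>0$ such that $\sum_{i=1}^s\Phi(ga_i)\ge\eta$ for all $g\in Q'$. Each
$a_i$ has only finitely many non-trivial components. So by \eqref{eq:phi} and
\eqref{eq:good_height} there is a constant $C$ with $H^S(aa_i)\le CH^S(a)$ for
all $a\in A$ and all $i$. Therefore
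$$\eta V(x)\le\sum_{i=1}^s\sum_{a\in A(x)}\Phi(aa_i)
\le s\sum_{a\in A(Cx)}\Phi(a).$$
Dividing by $V(Cx)$ and using \eqref{eq:V}, we get $\mu(\Phi)\ge\eta/(sC)$.
\end{proof}

Take $\lambda=2$. As $\sum_j\psi_j(1)=1$, there is some $j$ with
$\Phi_j(1)\ge\psi_j(1)>0$. Lemma \ref{lem:positive} shows that $c_\lambda>0$,
and so $c>0$ by \eqref{eq:limits}. Finally, Lemma \ref{lem:mean} and Lemma
\ref{lem:kappa} give
$$N(B)\sim cV(B)\sim cc_0\,B(\log B)^{\rho(X)-\Delta_X(\br)-1}.$$
This proves Theorem \ref{thm:main}. \qed

\end{document}
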